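# Growing soliton oscillations in the Zakharov-type system: the exact stability threshold in the dispersion-nonlinearity ratio

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider two-component solitons of a linear Schrödinger equation for a high-frequency (HF) field, coupled to a Korteweg–de Vries (KdV) equation for a low-frequency (LF) field. These solitons have been reported to be stable at any ratio $\gamma/\beta$ of the LF dispersion and nonlinearity. We prove that a soliton with a weak HF component is spectrally stable if and only if $\gamma/\beta\le1$. Above this threshold, shuttle oscillations of the HF component grow by emitting LF waves. Their leading-order frequency and growth rate are found in closed form. Sufficiently wide exact $\mathrm{sech}^2$ solitons, whose HF component need not be weak, are also unstable, except possibly at an explicit sequence of ratios. All these instabilities hold in the nonlinear system.

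**Highlights:**
> The stability threshold for a weak HF component is $\gamma/\beta=1$. > The frequency and growth rate of the shuttle mode are obtained explicitly. > The exponentially small growth rate for wide exact solitons is found with its prefactor. > Nonlinear instability is proved.

## 1. Introduction

A long nonlinear wave can trap a packet of short waves and carry it along. Langmuir waves interact in this way with ion-acoustic waves, and short surface waves with long gravity or internal waves. For unidirectional propagation, the standard model is a Zakharov-type system made of a linear Schrödinger equation and a KdV equation [1, 2].

The closest earlier results on its solitons are the following. (i) Gromov and Malomed [3] found an approximate two-parameter family with a weak HF component at any ratio $\gamma/\beta$, and an exact family for $\gamma<3\beta$. (ii) Blyakhman, Gromov, Malomed and Tyutin [4] computed the frequency of shuttle oscillations of the HF component, assuming that it keeps its shape. From this and from simulations they concluded that both families are stable. (iii) Orbital stability has been proved when the two dispersive terms enter the energy with the same sign [5, 6]. In the system of [3, 4] the signs are opposite. (iv) For equal signs, Hornick and Pelinovsky [7] showed that the first branch bifurcating from the KdV soliton consists of constrained energy minimizers. On the second branch they found embedded eigenvalues of negative energy, but left uncomputed the golden-rule coefficient that decides instability.

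In this work we determine the spectral stability of the weak-HF family at every ratio and every width. The conclusion of [4] fails for all $\gamma>\beta$, and also for wide exact solitons. The same calculation gives the coefficient left open in [7]. The mechanism, growth of a mode that radiates waves of the opposite energy sign, is known for Schrödinger equations [8, 9].

## 2. The coupled linear-Schrödinger–KdV system and its solitons

The HF envelope $U$ and the real LF field $n$ obey [4]

$$2iU_t-U_{\xi\xi}+2nU=0,\qquad 2V_0n_t-6\beta(n^2)_\xi+\gamma n_{\xi\xi\xi}=-(|U|^2)_\xi, \tag{1}$$

with $V_0,\beta,\gamma>0$. Write the soliton velocity as $V=2\gamma/(V_0\Delta^2)$, where $\Delta$ is the width of the KdV soliton with that velocity, and put

$$x=\frac{\xi-Vt}{\Delta},\quad \tau=\frac{t}{2\Delta^2},\quad n=-\frac{\gamma v}{2\beta\Delta^2},\quad \bar U=\frac{\gamma u}{\sqrt{2\beta}\,\Delta^2}e^{iV\xi-iV^2t/2}.$$

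Then

$$iu_\tau=-u_{xx}-rvu,\qquad mv_\tau=(-v_{xx}+4v-3v^2+|u|^2)_x, \tag{2}$$

where $r=\gamma/\beta$ and $m=V_0\Delta/\gamma$. The conserved energy $\int(\frac12v_x^2+2v^2-v^3+v|u|^2-|u_x|^2/r)\,dx$ is indefinite.

Solitons $(u,v)=(e^{i\sigma\tau}\phi,\psi)$ satisfy

$$(H+\sigma)\phi=0,\qquad -\psi''+4\psi-3\psi^2+\phi^2=0,\qquad H=-\partial^2-r\psi. \tag{3}$$

Throughout, $T=\tanh x$, $S=\mathrm{sech}^2x$, $\langle f,g\rangle=\int\bar fg\,dx$, and $k>0$ is defined by $k(k+1)=2r$. Thus $k>1$ exactly when $r>1$.

**Solitons with a weak HF component.** Fix $0<2b<\min(k,1)$ and work with even functions satisfying $\cosh(2bx)\psi\in H^2$. At $\psi=2S$, the operator $H$ has the isolated simple eigenvalue $-k^2$, with normalized eigenfunction $e_0\propto\mathrm{sech}^kx$. The normalized ground state therefore depends analytically on $\psi$. Take $\phi$ to be $\sqrt N$ times this state. The operator

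$$M=-\partial^2+4-12S$$

is invertible on this space, since its kernel is spanned by the odd function $S'$. The implicit function theorem gives a locally unique solution of (3),

$$\phi=\sqrt N\,(e_0+O(N)),\qquad \psi=2S+O(N),\qquad \sigma=k^2+O(N), \tag{4}$$

with remainders in the weighted norm. Its leading term is the approximate soliton of [3, 4]. For $r=1$ it is the Davydov–Scott soliton,

$$\psi=2\sigma\,\mathrm{sech}^2(\sqrt\sigma x),\qquad \phi^2=4(\sigma-1)\psi. \tag{5}$$

**Exact solitons.** For $0<r<3$, the exact solution of [3] is

$$\phi=\alpha S,\qquad \psi=6S/r,\qquad \sigma=4,\qquad \alpha=6\sqrt{3-r}/r. \tag{6}$$

**Perturbations.** Substituting $u=e^{i\sigma\tau}(\phi+p_-e^{\lambda\tau}+\bar p_+e^{\bar\lambda\tau})$ and $v=\psi+we^{\lambda\tau}+\bar we^{\bar\lambda\tau}$ and linearizing gives

$$(H+\sigma\pm i\lambda)p_\pm=r\phi w,\qquad m\lambda w=\partial\big[(-\partial^2+4-6\psi)w+\phi(p_++p_-)\big]. \tag{7}$$

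The variable coefficients are relatively compact perturbations, so the $L^2$ spectrum off the imaginary axis consists of eigenvalues. It is symmetric under $\lambda\to\bar\lambda$ and $\lambda\to-\lambda$. A soliton is *spectrally stable* if no eigenvalue has $\operatorname{Re}\lambda>0$. Rates in the original time $t$ are obtained by dividing by $2\Delta^2$.

**Theorem 1.** *Fix $r,m>0$. For all sufficiently small $N>0$, the soliton (4) is spectrally stable if and only if $r\le1$. For $r>1$ there is an eigenvalue with*

$$\operatorname{Im}\lambda=2k-1+O(N),\qquad \operatorname{Re}\lambda=\Upsilon N+O(N^2), \tag{8}$$

*where*

$$\Upsilon=\frac{(k-1)\,\Pi^2\,|\Gamma(k-\frac12+is)|^4}{512\,r\,\Gamma(k)^4\,s(1+s^2)^2(1+3s^2)}>0, \tag{9}$$

$$\Pi=8k(k-1)s^4+4(k-1)(4k-1)s^2+(2k-1)^2,$$

*and $s>0$ solves $8s(1+s^2)=m(2k-1)$.*

**Theorem 2.** *Let $0<r<3$, with $r\ne12/(3j^2+5j+4)$ for $j=1,2,\dots$ For all sufficiently large $m$, the soliton (6) has an eigenvalue with $\operatorname{Im}\lambda=3+O(1/m)$ and*

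$$\operatorname{Re}\lambda=(1+o(1))\,\frac{\pi^2(3-r)}{9r}\,\Lambda^2\kappa^5e^{-\pi\kappa}>0, \tag{10}$$

*where*

$$\kappa=(3m)^{1/3},\qquad \Lambda=\prod_{j\ge1}\Big(1-\frac{4(3-r)}{r\,j(3j+5)}\Big).$$

The excluded ratios $1,\frac6{13},\frac6{23},\dots$ are the zeros of $\Lambda$.

**Theorem 3.** *Reverse the sign of $|u|^2$ in (2), as in [7]. Let $m>0$, $k>1$ and $k\ne7/2$. For small $N$, the branch on which $\phi$ is the first excited state of $H$, with $\int\phi^2dx=N$, has an unstable eigenvalue given by (8)–(9).*

**Theorem 4.** *Each spectrally unstable soliton in Theorems 1–3 is orbitally unstable in $H^1\times H^1$. More precisely, for a sequence $\delta\to0$, some perturbation of size at most $\delta$ leaves a fixed neighborhood of the soliton's translates and phase rotations within time $O(|\log\delta|)$.*

## 3. Oscillations of a soliton with a weak HF component

### 3.1. The HF and LF resolvents

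Let $X_\pm=\{g:e^{\pm b|x|}g\in L^2\}$, and define

$$R(\nu)=(H+\nu^2)^{-1},\qquad K(z)=(z-\partial M)^{-1}\partial.$$

For $\operatorname{Re}\lambda>0$, eliminating $p_\pm$ turns (7) into

$$w=K(m\lambda)E(\lambda)w,\qquad E=-6(\psi-2S)+r\phi[R(\nu_+)+R(\nu_-)]\phi, \tag{11}$$

where $\nu_\pm=\sqrt{\sigma\pm i\lambda}$ have positive real parts.

We use standard facts about Schrödinger operators with exponentially decaying potentials. The kernel of $R(\nu)$ is the product of the two Jost solutions divided by their Wronskian $J(\nu)$. The product, as an operator $X_+\to X_-$, and $J$ are analytic for $\operatorname{Re}\nu>-b/2$. Along (4), both change by $O(N)$, locally uniformly in $\nu$. Also, $\|R(\nu)\|_{X_+\to X_-}\le C/|\nu|$ for large $\nu$ with $\operatorname{Re}\nu\ge0$. At $N=0$ the potential is a Pöschl–Teller well, and

$$J(\nu)=\frac{2\Gamma(1+\nu)^2}{\Gamma(1+\nu+k)\Gamma(\nu-k)}. \tag{12}$$

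The poles of $R$ in $\operatorname{Re}\nu\ge0$ are then the nonnegative numbers among $k,k-1,\dots$, and they are simple.

The LF resolvent is built from the KdV squared eigenfunctions, as in [10]:

$$Y_\mu=e^{2\mu x}(\mu-T)^2,\qquad W_\mu=Y_\mu'=e^{2\mu x}\big[2\mu(1+\mu^2)-4\mu^2T-4\mu S+2TS\big].$$

**Lemma.** *The operator $K(z):X_+\to X_-$ extends analytically to a region $\operatorname{Re}z>-c(1+|z|^{2/3})$, apart from a double pole at $0$. In this region $\|K(z)\|=O(|z|^{-1/3})$ as $z\to\infty$. For $z=8is(1+s^2)$ with real $s\neq0$,*

$$\operatorname{Im}\langle g,K(z)g\rangle=\frac{|\langle W_{is},g\rangle|^2}{16s(1+s^2)^2(1+3s^2)}. \tag{13}$$

*Proof.* Differentiation gives $MW_\mu=8\mu(1-\mu^2)Y_\mu$. Let $\mu_j$ be the roots of $8\mu(1-\mu^2)=z$. For $\operatorname{Re}z>0$, one root $\mu_1$ has negative real part and the other two have positive real parts.

The functions $W_{\mu_j}$ solve $(z-\partial M)w=0$, and $Y_{-\mu_j}$ solve the transposed equation. Their Lagrange bracket $Yw''-Y'w'+Y''w-(4-12S)Yw$ is constant. Evaluating it at infinity gives $-\delta_{jl}\,d(\mu_j)$, where $d(\mu)=8\mu(1-\mu^2)^2(1-3\mu^2)$. Variation of parameters and one integration by parts yield

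$$K(x,y)=\begin{cases}K_1,&x>y,\\-K_2-K_3,&x<y,\end{cases}\qquad K_j=\frac{W_{\mu_j}(x)W_{-\mu_j}(y)}{d(\mu_j)}. \tag{14}$$

The singularity at $\mu_2=\mu_3$ is removable, because $K_2+K_3$ is a divided difference. The other zeros of $d$ give the double pole at $z=0$.

On the imaginary axis, $\mu_2=is$ and $\mu_{1,3}=-is/2\mp\sqrt{1+3s^2/4}$. Since $dz/d\mu=8(1-3\mu^2)$, for small $c$ we have $\operatorname{Re}\mu_2>-b/4$ throughout the stated region, while $\operatorname{Re}\mu_1<0<\operatorname{Re}\mu_3$. The kernel is thus analytic, and for large $z$ it is bounded by $C|z|^{-1/3}e^{b|x-y|/2}$. This proves the first two assertions.

On the axis $\mu_3=-\bar\mu_1$, so $K-K^*$ has kernel $-K_2$. This is (13). ∎

For smooth, exponentially localized $g$ we shall also use the resolvent identity

$$zK(z)g=g'+K(z)Mg'. \tag{15}$$

### 3.2. The frequency and the growth rate

Let $k\ge1$. Near $\lambda=i(2k-1)$, use $\nu=\nu_+$ as the spectral parameter:

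$$\lambda=i(\sigma-\nu^2),\qquad \operatorname{Re}\lambda=2\operatorname{Re}\nu\operatorname{Im}\nu. \tag{16}$$

In a small fixed disc about $\nu=k-1$, the operator $R(\nu_-)$ is regular, and

$$R(\nu)=\frac{\chi\langle\chi,\cdot\rangle}{\nu-\nu_1}+R_1(\nu),\qquad \nu_1=k-1+O(N),\qquad \chi=e_0\sinh x+O(N).$$

Here $\nu_1$ and $\chi$ are real, and $R_1$ is analytic and uniformly bounded. For $k>1$, $\sqrt{2\nu_1}\,\chi$ is the normalized first excited state. For $k=1$, the well (5) has the threshold resonance $\chi=\tanh(\sqrt\sigma x)/\sqrt2$, and $\nu_1=0$ exactly. Adding a multiple of the odd function $\chi$ to $\phi$ displaces the HF center of mass, so this is the shuttle mode.

Let $E_1$ be $E$ with $R(\nu)$ replaced by $R_1(\nu)$. Whenever $\|KE_1\|<1$ and $\nu\ne\nu_1$, equation (11) has a nonzero solution exactly when

$$\nu-\nu_1=\mathcal G(\nu):=r\langle\phi\chi,(1-KE_1)^{-1}K\phi\chi\rangle. \tag{17}$$

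A root gives an unstable eigenvalue if and only if $\operatorname{Re}\nu>0$ and $\operatorname{Im}\nu>0$. In that case all the resolvents are the $L^2$ ones, so the solution is a true eigenfunction.

Since $E_1=O(N)$ as an operator $X_-\to X_+$, we have $\mathcal G=rNG(m\lambda)+O(N^2)$, where

$$G(z)=\langle f,K(z)f\rangle,\qquad f=e_0^2\sinh x.$$

By Rouché's theorem, (17) has exactly one root in the disc, and

$$\nu=\nu_1+rN\,G\big(im(2k-1)\big)+O(N^2). \tag{18}$$

To evaluate $\operatorname{Im}G$, put

$$F_a(s)=\int S^ae^{2isx}dx=\frac{2^{2a-1}|\Gamma(a+is)|^2}{\Gamma(2a)}.$$

Then

$$F_{a+1}=\frac{2(a^2+s^2)}{a(2a+1)}F_a,\qquad \int TS^ae^{2isx}dx=\frac{is}{a}F_a.$$

Using $T^2=1-S$, we obtain

$$\begin{aligned}\int TS^aW_{is}\,dx&=\frac{2s^2(s^2+2a-1)}{a}F_a+\Big(2-\frac{4as^2}{a+1}\Big)F_{a+1}-2F_{a+2}\\&=2F_a\,\frac{(4a^2-1)s^4+(2a-1)(4a+1)s^2+2a^2}{a(2a+1)(2a+3)}.\end{aligned}$$

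As $f=TS^{k-1/2}/F_k(0)$, it follows that

$$\langle W_{is},f\rangle=\frac{\Pi\,|\Gamma(k-\frac12+is)|^2}{8r\,\Gamma(k)^2}. \tag{19}$$

For $k\ge1$, the coefficients of $\Pi$ are nonnegative and its constant term is positive. The coupling to radiation therefore vanishes at no width.

For $k>1$, equations (16) and (18) give $\operatorname{Re}\lambda=2(k-1)rN\operatorname{Im}G+O(N^2)$. Inserting (13) and (19) proves (8)–(9).

### 3.3. Stability for $\gamma\le\beta$

Let $k\le1$. We exclude unstable eigenvalues in three regions.

**Near zero.** The ground-state poles of $R(\nu_+)$ and $R(\nu_-)$ cancel. Hence $E(\lambda)$ is analytic, even in $\lambda$, and $O(N)$ in a small fixed disc. Consider

$$\mathcal A(\lambda)=m\lambda-\partial(M+E(\lambda))$$

from $H^3$ to $L^2$, both with the one-sided weight $e^{bx}$. By (11) and (14), an unstable eigenfunction is $O(e^{-2bx})$ as $x\to+\infty$, so it belongs to this space.

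Pego and Weinstein [11] proved that, for $0<b<2/\sqrt3$, zero is an isolated eigenvalue of $\partial M$ in this space, of algebraic multiplicity two. By the operator Rouché theorem [12], the characteristic values of $\mathcal A$ in a small fixed disc have total multiplicity two for small $N$.

Both remain at zero. Differentiating (3) gives $(H+\sigma)\phi'=r\phi\psi'$ and hence $(M+E(0))\psi'=0$. Also, $M+E(0)$ is invertible on even weighted functions, so $(M+E(0))w_1=m\psi$ has a solution. Since $E'(0)=0$, the pair $\psi',w_1$ is a Jordan chain of length two. The disc contains no other characteristic value.

**Away from the poles.** Remove this disc from the half-plane $\operatorname{Re}\lambda>0$. If $k=1$, also remove small fixed neighborhoods of $\pm i\sigma$. On the remaining set, (12) and the high-frequency bound on $R$ give $\|E\|\le CN$, and the Lemma gives $\|K\|\le C$. For small $N$, (11) forces $w=0$. This completes the case $k<1$.

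**The threshold at $k=1$.** By conjugation it suffices to treat $\lambda\approx i\sigma$. The only root there is $\nu=NG(im)+O(N^2)$. We show that $\operatorname{Re}G(i\zeta)<0$ for every $\zeta>0$, so this root is not an eigenvalue.

Now $f=\frac12T\,\mathrm{sech}\,x$ and $Mf'=-\frac32\mathrm{sech}\,x$, whence $\langle f',Mf'\rangle=-\frac12$. Applying (15) twice gives

$$\Theta(z):=z^2G(z)-\tfrac12=\langle f,K(z)(M\partial)^2f\rangle=O(|z|^{-1/3}).$$

The function $z^2G$ is analytic in the closed right half-plane. By Cauchy's formula, $\operatorname{Re}\Theta(i\zeta)$ is, up to sign, the Hilbert transform of $h(\zeta)=\operatorname{Im}\Theta(i\zeta)$. From (13) and (19),

$$h=-\frac{\pi^2}{16}\,\frac{s}{(1+3s^2)\cosh^2\pi s},\qquad \zeta=8s(1+s^2).$$

Use $d\zeta=8(1+3s^2)ds$, $\pi|s|\le|\sinh\pi s|$ and $|dh/ds|\le3(\pi^2/16)\,\mathrm{sech}\,\pi s$. In $L^2(d\zeta)$ these give

$$\|h\|^2\le\Big(\frac{\pi^2}{16}\Big)^2\frac{16}{3\pi^3},\qquad \|h_\zeta\|^2\le\Big(\frac{\pi^2}{16}\Big)^2\frac{9}{4\pi}.$$

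The Hilbert transform preserves both norms, and $\|g\|_\infty^2\le\|g\|\,\|g'\|$ on the line. Therefore

$$|\operatorname{Re}\Theta(i\zeta)|\le12^{1/4}\pi/16<\tfrac12.$$

Thus $-\zeta^2\operatorname{Re}G(i\zeta)=\frac12+\operatorname{Re}\Theta(i\zeta)>0$. Theorem 1 is proved. ∎

### 3.4. The opposite sign of the coupling

For Theorem 3, construct the branch as in (4), with $2b<\min(k-1,1)$ and with $e_0$ replaced by $e_1=\sqrt{2(k-1)}\,e_0\sinh x$. Now $\sigma=(k-1)^2+O(N)$, and the resolvent term of $E$ changes sign.

Near $\lambda=i(2k-1)$, the pole comes from the ground state in $R(\nu_-)$. It lies at $\lambda=i\omega_*$, where $\omega_*=2k-1+O(N)$ is real. The other resolvent has $\nu_+^2\approx k^2-4k+2$. For $k>1$, this equals $(k-j)^2$ with an integer $0\le j\le k$ only when $k=7/2$. Hence $R(\nu_+)$ is bounded nearby in $\operatorname{Re}\lambda>0$.

Since $e_0e_1=\sqrt{2(k-1)}f$, the rank-one reduction used for (17) gives

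$$\lambda=i\omega_*-2i(k-1)rN\,G(m\lambda)+O(N^2).$$

Apply Rouché's theorem in a disc of radius $CN^2$ about $i\omega_*-2i(k-1)rNG(im(2k-1))$. The center has real part $\Upsilon N$, so the disc lies in $\operatorname{Re}\lambda>0$ for small $N$. Theorem 3 follows. ∎

## 4. Oscillations of the exact soliton

For a wide soliton (6), the emitted wave is short compared with the soliton, and its amplitude is set by the complex singularity of $S$. This idea comes from asymptotics beyond all orders [13, 14]. We give the estimates that justify it here.

**Reduction to a real frequency.** Replace $M$ by $-\partial^2+4$ in the definition of $K$, and $\psi-2S$ by $\psi$ in $E$. Formulas (13)–(15) and the large-$z$ bounds remain valid, with $T$ replaced by $1$ in $Y_\mu$. In particular, $K$ is now a convolution. For (6),

$$H=-\partial^2-6S,\qquad \nu_1=1,\qquad \chi=\tfrac{\sqrt3}{2}T\,\mathrm{sech}\,x.$$

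In the disc $|\nu-1|\le m^{-1/2}$ we have $\|KE_1\|=O(m^{-1/3})$, and (15) gives $K\phi\chi=O(1/m)$. So (17) applies with $\mathcal G=O(1/m)$, and it has a unique root $\nu_*=1+O(1/m)$. Cauchy's estimate gives $\mathcal G'=O(m^{-1/2})$ near this root. Consequently,

$$\operatorname{Im}\nu_*=(1+o(1))\operatorname{Im}\mathcal G(\operatorname{Re}\nu_*). \tag{20}$$

From now on $\nu=\operatorname{Re}\nu_*$. Define $s$ by $8s(1+s^2)=m(4-\nu^2)$ and put $\kappa=2s$. This differs from $(3m)^{1/3}$ by $o(1)$, which does not affect (10). Set

$$w=(1-KE_1)^{-1}K\phi\chi,\quad q_+=rR_1(\nu)\phi w,\quad q_-=rR(\nu_-)\phi w,\quad P=\chi+q_++q_-.$$

Then

$$w=Kg,\qquad g=S(\alpha P-36w/r),\qquad (H+\nu_\pm^2)q_\pm=r\alpha Sw+\epsilon_\pm\chi, \tag{21}$$

with constants $\epsilon_+=O(1/m)$ and $\epsilon_-=0$. On the real axis, $q_\pm$ and $q_\pm'$ are uniformly $O(1/m)$. Since $\phi\chi=g-E_1w$ and $E_1$ is symmetric for real $\nu$, (13) gives

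$$\operatorname{Im}\mathcal G(\nu)=r\operatorname{Im}\langle g,Kg\rangle=\frac{r(1+o(1))}{6\kappa}\Big|\int ge^{-i\kappa x}dx\Big|^2. \tag{22}$$

**Bounds near the singularity.** The functions $w,q_\pm$ solve linear differential equations with coefficients analytic in $|\operatorname{Im}x|<\pi/2$. Integrating vertically shows that they are analytic there and, for each $m$, bounded in every closed substrip. Hence $w=Kg$ holds on each horizontal line.

Put $X=x+i\pi/2$, and let $\|\cdot\|_\eta$ be the supremum on the line $\operatorname{Im}X=\eta\in(0,\pi/2]$. We have

$$S=-\frac1{\sinh^2X},\qquad \chi=\frac{i\sqrt3}{2}\,\frac{\cosh X}{\sinh^2X}.$$

The kernel of $K$ is bounded by $C/\kappa$, and the integral of $|S|$ along the line is at most $C/\eta$. For a sufficiently large constant $h_0$, it follows that

$$\|w\|_\eta\le\frac{C}{\kappa\eta}\|P\|_\eta\qquad(\eta\ge h_0/\kappa). \tag{23}$$

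Next, integrate the equations for $q_\pm$ vertically from the real $x$ axis. For $|\operatorname{Re}X|\le1$, the homogeneous equations have Frobenius solutions of orders $X^{-2}$ and $X^3$. Their Cauchy kernel from a point $X'$ above $X$ is therefore $O(|X'|^3/|X|^2)$. Multiplied by $S(X')$, it is $O(\eta'/\eta^2)$, where $\eta'=\operatorname{Im}X'$. For $|\operatorname{Re}X|\ge1$ the coefficients are bounded and the last estimate also holds. Thus

$$\eta^2\|q_\pm\|_\eta\le\frac Cm+C\int_\eta^{\pi/2}\eta'\|w\|_{\eta'}\,d\eta'. \tag{24}$$

Insert (23) and use $\|\chi\|_\eta\le C\eta^{-2}$. Gronwall's inequality bounds $\eta^2\|P\|_\eta$ uniformly, because $\int_{h_0/\kappa}^{\infty}(\kappa\eta^2)^{-1}d\eta=1/h_0$. Returning to (23)–(24), we get

$$\|w\|_\eta+\|q_+\|_\eta+\|q_-\|_\eta\le\frac{C}{\kappa\eta^3}\qquad(\eta\ge h_0/\kappa). \tag{25}$$

**The limiting problem.** Let $y=\kappa X$. By (25) and Montel's theorem, along a subsequence $(\kappa^{-2}w,\kappa^{-2}P,\kappa^{-4}g)$ converges locally uniformly in $\operatorname{Im}y>h_0$ to analytic functions $(\mathsf w,\mathsf P,\mathsf g)$. They satisfy

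$$\mathsf P''=y^{-2}(6\mathsf P+2r\alpha\mathsf w),\qquad \mathsf g=-y^{-2}(\alpha\mathsf P-36\mathsf w/r),\qquad \mathsf w'''+i\mathsf w=\mathsf g',$$

$$|\mathsf w|+|\mathsf P+P_0y^{-2}|\le C(\operatorname{Im}y)^{-3},\qquad P_0=-i\sqrt3/2.$$

Take Fourier transforms along a horizontal line, $\hat{\mathsf g}(\theta)=\frac1{2\pi}\int e^{-i\theta y}\mathsf g\,dy$, in the sense of distributions for $\mathsf w$ and $\mathsf P$. Both $\mathsf g$ and $\mathsf P''$ are multiples of $y^{-4}$ up to $O(|y|^{-2}(\operatorname{Im}y)^{-3})$, so their transforms are continuous. Choosing the line $\operatorname{Im}y=1/\theta$ shows that, as $\theta\downarrow0$,

$$\theta^2\hat{\mathsf P}=P_0\theta^3+O(\theta^4),\qquad \hat{\mathsf g}=O(\theta^3). \tag{26}$$

On $0<\theta<1$, the equations become

$$(\theta^2\hat{\mathsf P})''=6\hat{\mathsf P}+2r\alpha\hat{\mathsf w},\qquad \hat{\mathsf g}''=\alpha\hat{\mathsf P}-36\hat{\mathsf w}/r,\qquad (1-\theta^3)\hat{\mathsf w}=\theta\hat{\mathsf g}.$$

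For the pair $(\theta^2\hat{\mathsf P},\hat{\mathsf g})$, this system has a regular singular point at zero with exponents $-2,0,1,3$. Condition (26) selects the Frobenius solution with exponent $3$:

$$\hat{\mathsf P}=\sum_{j\ge0}P_j\theta^{3j+1},\qquad \hat{\mathsf w}=\sum_{j\ge0}w_j\theta^{3j+1},\qquad \hat{\mathsf g}=\sum_{j\ge0}(w_{j+1}-w_j)\theta^{3j+3},$$

with $w_0=0$. Writing $c_j=(3j+2)(3j+3)$, we have

$$(c_j-6)P_j=2r\alpha w_j,\qquad c_j(w_{j+1}-w_j)=\alpha P_j-36w_j/r.$$

Since $2r\alpha^2=216/r-72$, the recurrence factors:

$$w_1=\frac{\alpha P_0}6,\qquad w_{j+1}=\frac{c_j-12}{c_j}\cdot\frac{c_j+6-36/r}{c_j-6}\,w_j\quad(j\ge1).$$

The product of the first factors telescopes to $1/3$, and that of the second factors is $\Lambda$. By Abel's theorem and continuity, $\hat{\mathsf g}(1)=\lim w_j=\alpha P_0\Lambda/18$. This value is the same for every subsequence.

Move the contour in (22) to $\operatorname{Im}y=2h_0$, where $|\kappa^{-4}g|\le C|y|^{-2}$. Dominated convergence gives

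$$\int ge^{-i\kappa x}dx=2\pi\kappa^3e^{-\pi\kappa/2}\Big(\frac{\alpha P_0\Lambda}{18}+o(1)\Big).$$

Together with (16), (20), (22) and $r\alpha^2=36(3-r)/r$, this proves Theorem 2. ∎

The two growth rates can be checked against each other. As $r\to3$, the soliton (6) belongs to the family (4), with $k\to2$ and $N=4\alpha^2/3$. At large $m$, both (8)–(9) and (10) reduce to $\pi^2\alpha^2\kappa^5e^{-\pi\kappa}/108$.

## 5. Nonlinear instability

We prove Theorem 4 by adapting the argument of Henry, Perez and Wreszinski [15]. For either sign of the coupling, the system is locally well posed in $H^1\times H^1$. The existence time depends only on the norm of the data, and the solution depends smoothly on the data [16, 17].

Let $\Phi$ be the flow map of (2) over a short time $\tau_0$, followed by $u\mapsto e^{-i\sigma\tau_0}u$. It commutes with translations and phase rotations, and fixes each point of the orbit $\mathcal O$ of $Q=(\phi,\psi)$. Hence, near $\mathcal O$,

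$$\|\Phi(Z)-Z\|\le C\operatorname{dist}(Z,\mathcal O). \tag{27}$$

The derivative $D=\Phi'(Q)$ has the eigenvalue $e^{\lambda\tau_0}$, so its spectral radius $\varrho$ exceeds $1$. A spectral point of modulus $\varrho$ is an approximate eigenvalue. For each integer $l$, the real or imaginary part of a sufficiently accurate unit approximate eigenvector gives $y_l$ with $\|y_l\|\le1$ and

$$\|D^jy_l\|\le2\varrho^j\quad(j\le l+1),\qquad \|(D-1)D^ly_l\|\ge\tfrac13(\varrho-1)\varrho^l.$$

Put $\delta=\varepsilon\varrho^{-l}$ and $Z_j=\Phi^j(Q+\delta y_l)$, with $\varepsilon$ small and independent of $l$. We have $\|D^j\|\le C\varrho^{3j/2}$, and the Taylor remainder of $\Phi$ is quadratic. Induction in the discrete Duhamel formula gives, for $j\le l+1$,

$$\|Z_j-Q-\delta D^jy_l\|\le C\sum_{i<j}\varrho^{3(j-1-i)/2}(3\delta\varrho^i)^2\le C'(\delta\varrho^j)^2.$$

Therefore $\|Z_{l+1}-Z_l\|\ge\frac13(\varrho-1)\varepsilon-C''\varepsilon^2$. By (27), $\operatorname{dist}(Z_l,\mathcal O)$ is bounded below independently of $l$. The elapsed time is $l\tau_0=O(|\log\delta|)$. ∎

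## 6. Conclusion

Solitons of the Zakharov-type system (1) with a weak HF component are spectrally stable exactly when $\gamma\le\beta$, that is, when the LF well has no excited HF level. The borderline Davydov–Scott soliton lies on the stable side at every width. For $\gamma>\beta$, the shuttle mode radiates LF waves and grows. Wide exact solitons are unstable by the same mechanism, even at ratios $\gamma/\beta<1$, so the restriction to a weak HF component in the stability statement is necessary.

The limiting shuttle frequency is $(2k-1)/(2\Delta^2)$. The rigid-shift formula of [4] evaluates to

$$\omega^2=\frac{4k^3(k+1)}{(2k+1)(2k+3)\Delta^4},$$

which gives a strictly larger frequency for every $k>1$. For the parameters used in [4] ($\gamma=2.5$, $\beta=1.5$, $\Delta=V_0=1$) and a small HF amplitude $A$, Theorem 1 gives a frequency of about $0.89$ and a growth rate of about $0.04A^2$. Growth this slow can look like persistent oscillation over many periods.

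Three questions remain open here: nonlinear stability for $\gamma\le\beta$, the behavior at intermediate amplitudes and widths, and the exceptional ratios in Theorems 2 and 3.
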